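\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Colorful coverings without triangulations]{Colorful coverings of polytopes without triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the colorful polytopal KKMS theorem of Frick and Zerbib [\emph{Combinatorica} 39 (2019), 627--637] directly from Brouwer's fixed point theorem, without triangulations, Sperner-type lemmas, or mapping degree. Each color gets its own translate of a cubical grid, and the only combinatorial fact needed is that $k$ numbers cannot meet $k+1$ disjoint sets. The method also gives short proofs of B\'ar\'any's colorful Carath\'eodory theorem and of the sparse colorful theorem of McGinnis and Zerbib.
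\end{abstract}

\maketitle

\section{Introduction}

The theorem of Knaster, Kuratowski, and Mazurkiewicz~\cite{KKM} concerns closed subsets of a simplex, one for each vertex. If every face is covered by the sets of its own vertices, then all the sets have a point in common. Shapley's KKMS theorem~\cite{shapley} allows a set for every face, and Komiya~\cite{komiya} passed from the simplex to an arbitrary polytope. In the colorful versions there are several coverings, and one set has to be taken from each. Gale~\cite{gale} proved such a version of the KKM theorem, and Shih and Lee~\cite{ShihLee} proved one of the KKMS theorem.

Frick and Zerbib found a theorem that contains all of these. To state it, let $k\ge 1$, write $[n]=\{1,\dots,n\}$, and let $C_\sigma=\{tx : t\ge 0,\ x\in\sigma\}$ be the cone over a set $\sigma\subset\R^k$. Faces of a polytope are nonempty, and the polytope is a face of itself.

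\begin{theorem}[Frick and Zerbib~\cite{FZ}]\label{thm:main}
Let $P\subset\R^k$ be a $k$-dimensional polytope containing the origin. For each color $j\in[k+1]$ and each face $\sigma$ of $P$, let $A^{(j)}_\sigma\subset P$ be closed and let $y^{(j)}_\sigma\in C_\sigma$. Assume that
\begin{equation}\label{eq:cover}
\rho\subset\bigcup_{\sigma\subset\rho}A^{(j)}_\sigma
\qquad\text{for all faces $\rho$ of $P$ and all $j\in[k+1]$.}
\end{equation}
Then one can choose a face $\sigma_j$ for each color $j$ so that
\[
0\in\conv\{y^{(1)}_{\sigma_1},\dots,y^{(k+1)}_{\sigma_{k+1}}\}
\qquad\text{and}\qquad
\bigcap_{j=1}^{k+1}A^{(j)}_{\sigma_j}\ne\emptyset .
\]
\end{theorem}

The statement in~\cite{FZ} assigns sets to proper faces only, which is the case $A^{(j)}_P=\emptyset$. The origin is allowed to lie on the boundary of~$P$.

The original proof triangulates $P$ finely and, following Su~\cite{su}, distributes the colors over the vertices of the barycentric subdivision. A Sperner--Shapley labeling of these vertices defines a piecewise linear map $P\to P$. A homotopy shows that this map has degree one on $\partial P$, so it is surjective, and a limit finishes the proof. The later extensions and variants of McGinnis and Zerbib~\cite{MZ}, McGinnis~\cite{mcginnis}, Sober\'on~\cite{soberon}, and Mart\'inez-Sandoval and Olvera-Sampieri~\cite{MO} also rest on triangulations and on this degree argument.

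The proof in this note keeps only the passage to a limit. We round a point to $k+1$ shifted grids, consult one color at each rounded point, and apply Brouwer's theorem to an explicit average of the answers. The polytope plays no part in this construction, so nothing has to be fitted to its faces. It enters afterwards, through one inequality for its nearest point map. Brouwer's theorem for a ball is the only topological result we use, and it is itself a consequence of the classical KKM case of Theorem~\ref{thm:main}.

Since the grids are labeled independently of each other, the method still works when a color is missing from part of~$P$. As an application we obtain the following extension, which was first proved (for points $y^{(j)}_\sigma\in\sigma$) by analyzing an algorithm that repeatedly refines a triangulation.

\begin{theorem}[McGinnis and Zerbib~\cite{MZ}]\label{thm:sparse}
Let $n\ge k+1$, and let $P$, $A^{(j)}_\sigma$, and $y^{(j)}_\sigma$ be as in Theorem~\ref{thm:main}, but with colors $j\in[n]$. Instead of~\eqref{eq:cover}, assume that $\rho\subset\bigcup_{j\in I}\bigcup_{\sigma\subset\rho}A^{(j)}_\sigma$ for all faces $\rho$ and all sets $I$ of $n-k$ colors. Then there are a set $J$ of $k+1$ colors and faces $\sigma_j$, $j\in J$, with $0\in\conv\{y^{(j)}_{\sigma_j}: j\in J\}$ and $\bigcap_{j\in J}A^{(j)}_{\sigma_j}\ne\emptyset$.
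\end{theorem}

Section~\ref{sec:grids} contains the grid argument, phrased as a fixed point theorem. In Section~\ref{sec:komiya} we deduce Theorem~\ref{thm:main} and the colorful Carath\'eodory theorem from it. Theorem~\ref{thm:sparse} is proved in Section~\ref{sec:sparse}.

\section{Shifted grids and Kakutani's theorem}\label{sec:grids}

Brouwer's theorem says that every continuous map from a closed ball in $\R^k$ to itself has a fixed point. Kakutani~\cite{kakutani} extended it to set-valued maps with closed graph and nonempty convex values, by approximating them with continuous maps and taking a limit of fixed points. For a single covering, proofs of the KKMS theorem from these two fixed point theorems are well known; see Komiya~\cite{komiya}, Krasa and Yannelis~\cite{KY}, and Herings~\cite{herings}.

With several coverings there is an obstacle. The usual way to produce a continuous map is to average the values that occur near a point, and this mixes different values of the same color. We need an average that involves just one value of each color. So we let the weight of a color drop to zero wherever its value changes, and we make sure that the colors never all change at the same point. Shifted cubical grids achieve this. They are a classical device, used by Kolmogorov~\cite{kolmogorov} for his superposition theorem and generalized by Ostrand~\cite{ostrand} in dimension theory. We insert them into Kakutani's scheme.

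\begin{theorem}\label{thm:fixed}
Let $B\subset\R^k$ be a closed ball. For $j\in[k+1]$ let $R_j\subset\R^k\times B$ be a closed set that contains the graph of some function $f_j\colon\R^k\to B$, not necessarily continuous. Then there are points $x,z_1,\dots,z_{k+1}$ such that $(x,z_j)\in R_j$ for all $j$ and $x\in\conv\{z_1,\dots,z_{k+1}\}$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$ and consider the pairwise disjoint sets $L_j=\varepsilon\bigl(\Z+\frac{j}{k+1}\bigr)$, $j\in[k+1]$. For $x\in\R^k$ let $r_j(x)$ be the point obtained by rounding every coordinate of $x$ down to~$L_j$, and let $d_j(x)=\min_{i\in[k]}\dist(x_i,L_j)$. The $k$ coordinates of $x$ miss at least one of the $k+1$ sets $L_j$, so some $d_j(x)$ is positive. Hence
\[
F(x)=\frac{\sum_j d_j(x)\,f_j(r_j(x))}{\sum_j d_j(x)}
\]
is a well-defined point of~$B$. Each term $d_j(x)f_j(r_j(x))$ is continuous: where $d_j>0$ because $r_j$ is locally constant there, and where $d_j=0$ because $f_j$ is bounded. By Brouwer's theorem $F$ has a fixed point $x\in B$. This point is a convex combination of the points $z_j=f_j(r_j(x))\in B$, and
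\[
(r_j(x),z_j)\in R_j,\qquad \|r_j(x)-x\|\le\varepsilon\sqrt{k}.
\]
By compactness we can let $\varepsilon\to0$ along a sequence for which $x$, the $z_j$, and the coefficients of the convex combination converge. Since the $R_j$ are closed, the limits are as required.
\end{proof}

If the sets $R_j$ all equal the graph $R$ of a set-valued map with convex values, the conclusion gives $(x,x)\in R$. Thus Theorem~\ref{thm:fixed} is a colorful form of Kakutani's theorem. Other colorful fixed point theorems, for continuous maps, are due to Bapat~\cite{bapat} and to Frick and Wellner~\cite{FW}.

\section{The colorful Komiya theorem}\label{sec:komiya}

For $x\in\R^k$ let $\pi(x)$ be the point of $P$ nearest to~$x$. We use two elementary properties of this map: it is continuous, and $\pi(x)$ maximizes the linear function $\langle x-\pi(x),\cdot\,\rangle$ on~$P$. Encoding a boundary condition by an equation of the form $x=\pi(x)-y$ is a standard technique for variational inequalities; see Eaves~\cite{eaves} and Robinson~\cite{robinson}. For the use of normal vectors in intersection theorems for a single covering of a polytope, see van der Laan, Talman, and Yang~\cite{LTY}.

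\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be a closed ball containing all the translates $P-y^{(j)}_\sigma$, and put
\[
R_j=\bigcup_{\sigma}\Bigl\{\bigl(x,\ \pi(x)-y^{(j)}_\sigma\bigr)\ :\ x\in\R^k,\ \ \pi(x)\in A^{(j)}_\sigma,\ \ \langle x-\pi(x),y^{(j)}_\sigma\rangle\ge0\Bigr\}.
\]
This is a finite union of closed subsets of $\R^k\times B$.

Given $x\in\R^k$, let $\rho$ be the face of $P$ on which $\langle x-\pi(x),\cdot\,\rangle$ attains its maximum (so $\rho=P$ if $x\in P$). The maximum is nonnegative because $0\in P$, and hence this function is nonnegative on~$C_\rho$. As $\pi(x)\in\rho$, condition~\eqref{eq:cover} provides for each $j$ a face $\sigma\subset\rho$ with $\pi(x)\in A^{(j)}_\sigma$. Since $y^{(j)}_\sigma\in C_\rho$, the point $f_j(x)=\pi(x)-y^{(j)}_\sigma$ satisfies $(x,f_j(x))\in R_j$.

Theorem~\ref{thm:fixed} therefore applies. It yields a point $x$, faces $\sigma_j$, and coefficients $\lambda_j\ge0$ with sum~$1$ such that, writing $y_j=y^{(j)}_{\sigma_j}$ and $u=x-\pi(x)$,
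\[
\pi(x)\in\bigcap_j A^{(j)}_{\sigma_j},\qquad
\langle u,y_j\rangle\ge0\ \text{ for all } j,\qquad
x=\sum_j\lambda_j\bigl(\pi(x)-y_j\bigr).
\]
The last equation says that $u=-\sum_j\lambda_jy_j$. Thus $\|u\|^2=-\sum_j\lambda_j\langle u,y_j\rangle\le0$, and so $\sum_j\lambda_jy_j=0$.
\end{proof}

\begin{remark}
As observed in~\cite{FZ}, the version for relatively open sets follows by shrinking. Replace each set $A$ by $\{p\in P:\dist(p,P\setminus A)\ge\delta\}$, where $\dist(p,\emptyset)=\infty$. The faces of $P$ are compact and finite in number, so~\eqref{eq:cover} persists for small $\delta>0$.
\end{remark}

Frick and Zerbib deduce the colorful Carath\'eodory theorem from Theorem~\ref{thm:main} by means of an auxiliary polytope and a general position argument. Polyanskii~\cite{polyanskii} recently deduced it from the classical KKM theorem, using a triangulation in~$\R^{2k}$. From Theorem~\ref{thm:fixed} it follows by the computation we have just made.

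\begin{theorem}[B\'ar\'any~\cite{barany}]
If each of the finite sets $X_1,\dots,X_{k+1}\subset\R^k$ has the origin in its convex hull, then so does some set $\{z_1,\dots,z_{k+1}\}$ with $z_j\in X_j$ for all~$j$.
\end{theorem}

\begin{proof}
Let $B$ be a closed ball containing all the $X_j$. Since $0\in\conv X_j$, the closed set $R_j=\{(x,z)\in\R^k\times X_j:\langle x,z\rangle\le0\}$ contains a pair $(x,z)$ for every~$x$. Theorem~\ref{thm:fixed} gives a convex combination $x=\sum_j\lambda_jz_j$ with $z_j\in X_j$ and $\langle x,z_j\rangle\le0$. Then $\|x\|^2=\sum_j\lambda_j\langle x,z_j\rangle\le0$, so $x=0$.
\end{proof}

\section{A sparse colorful theorem}\label{sec:sparse}

With $n$ colors we use $n$ grids. A point still lies on at most $k$ of them, so it is enough to have $k+1$ colors to choose from at each point. To discard surplus colors we use Carath\'eodory's theorem: a point in the convex hull of a subset of $\R^k$ is in the convex hull of at most $k+1$ of its elements.

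\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Define $B$ and $R_1,\dots,R_n$ as in the proof of Theorem~\ref{thm:main}. Call the color $j$ \emph{available} at $x$ if $(x,z)\in R_j$ for some~$z$. The second paragraph of that proof now shows that among any $n-k$ colors one is available at~$x$. So at least $k+1$ colors are available at every point.

Define $r_j$ and $d_j$ as in Section~\ref{sec:grids}, using $L_j=\varepsilon(\Z+\frac jn)$ for $j\in[n]$. The fibers of $r_j$ are half-open cubes. Call such a cube $Q$ \emph{active} if $j$ is available somewhere in~$Q$. In that case choose $(a,z)\in R_j$ with $a\in Q$, and set $g_j=z$ and $w_j=d_j$ on~$Q$. On the remaining cubes set $g_j=0$ and $w_j=0$. Both $w_j$ and $w_jg_j$ are continuous, since each is $d_j$ times a bounded function that is locally constant where $d_j>0$. At any point at most $k$ of the $d_j$ vanish, so some available color has $w_j>0$. Hence $\sum_jw_jg_j\big/\sum_jw_j$ is a continuous map into $B$, and it has a fixed point~$x$.

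Consider the colors $j$ whose cube containing $x$ is active. There are at least $k+1$ of them, and $x$ is in the convex hull of the corresponding points $z_j=g_j(x)$. By Carath\'eodory's theorem, $x\in\conv\{z_j:j\in J\}$ for a set $J$ of exactly $k+1$ of these colors. For each $j\in J$ the pair $(x,z_j)$ is within distance $\varepsilon\sqrt k$ of~$R_j$. Let $\varepsilon\to0$ along a sequence for which $J$ is constant and $x$, the $z_j$, and the convex coefficients converge. In the limit $x\in\conv\{z_j:j\in J\}$ and $(x,z_j)\in R_j$ for all $j\in J$. The last paragraph of the proof of Theorem~\ref{thm:main}, with $j$ ranging over $J$, gives the conclusion.
\end{proof}

\end{document}
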